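\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\maxleaves}{\textsc{Maximum Leaf Spanning Arborescence}}
\newcommand{\wleaves}{\textsc{Weighted Max Leaf}}
\newcommand{\Prune}{\textsc{Prune}}
\newcommand{\Heavy}{\textsc{HeavyLeaves}}
\newcommand{\Sample}{\textsc{SampleLeaves}}

\begin{document}

\title[Arborescences with heavy leaves]{How independent sets determine the
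approximability\\ of arborescences with heavy leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a broadcasting tree, only the internal nodes need forwarding equipment,
  and its price may vary from node to node. Saving as much as possible amounts
  to finding a spanning arborescence whose leaves have maximum total weight.
  For unit weights, constant-factor approximations are known. For general
  weights, ratios $n^{1/2-\eps}$ and $\opt^{1/3-\eps}$ are known to be NP-hard
  to achieve. We prove that both exponents are the right ones. We give a
  deterministic algorithm for arbitrary rooted digraphs, and hence for acyclic
  digraphs and undirected graphs, whose ratio is $O(\sqrt n)$ for all
  nonnegative weights and $O(\min\{\sqrt W,\opt^{1/3}\})$ for weights in
  $[1,W]$. On $k$-connected inputs the three exponents drop to $1/k$, $1/k$,
  and $1/(k+1)$, and these are optimal for every $k\ge2$. We also show that the
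  bounds for arbitrary digraphs are attained in nearly linear time by a
  randomized algorithm that samples nodes and computes minimum-cost
  arborescences.
\end{abstract}

\maketitle

\section{Introduction}

To deliver a message from one source to a whole network, it suffices to keep
one incoming link for each recipient. The links that are kept form a spanning
arborescence. Its internal nodes relay the message and need equipment for that,
whereas its leaves only listen. When the equipment has the same price
everywhere, one looks for an arborescence with many leaves. When the price
depends on the site, one looks for an arborescence with heavy leaves. This
paper is about the second situation, which we now make precise.

Let $D$ be a directed graph (digraph) with $n\ge2$ nodes, $m$ arcs, and a
\emph{root} $r$ from which all nodes can be reached. An \emph{arborescence} in
$D$ is a subtree that contains $r$ and has all its arcs directed away from $r$.
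We write $d_T(v)$ for the out-degree of a node $v$ in an arborescence $T$, and
$L(T)$ for the set of \emph{leaves} of $T$, which are its nodes of out-degree
zero. A digraph with no directed cycle is a \emph{dag}.

An instance of \wleaves\ consists of a rooted digraph $D$ and a rational weight
$w_v\ge0$ for each node $v$. The task is to find a spanning arborescence $T$
that maximizes $w(L(T))$, the sum of the weights of its leaves. We denote the
optimal value by $\opt$. The undirected version asks for a spanning tree
instead. With unit weights we obtain \maxleaves\ and the NP-hard Maximum Leaf
Spanning Tree problem~\cite{GareyJ1979}.

Unit weights have received most of the attention. On dags, Fernandes and
Lintzmayer achieved the ratios $3/2$~\cite{FernandesL2022} and
$7/5$~\cite{FernandesL2023}, the latter by means of heavy independent sets, and
Neuwohner~\cite{Neuwohner2025} achieved $4/3$. On undirected graphs, the
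ratio~$2$ of Solis-Oba~\cite{SolisObaBL2017} was recently brought slightly
below $3/2$ by Zhang and Zhang~\cite{ZhangZ2026}. On general digraphs, Drescher
and Vetta~\cite{DrescherV2010} gave an $O(\sqrt{\opt})$-approximation, and
Daligault and Thomass\'e~\cite{DaligaultT2009} gave a $92$-approximation.

Weights make the problem much harder. Jansen~\cite{Jansen2012} proved that, on
undirected graphs with weights at least~$1$, no polynomial-time algorithm has
ratio $O(n^{1/2-\eps})$ or $O(\opt^{1/3-\eps})$ unless
$\mathrm{P}=\mathrm{NP}$. Fernandes and Lintzmayer~\cite{FernandesL2022} derived
an inapproximability result for weighted dags. As far as we know, no algorithm
came close to Jansen's bounds. The nearest result is by Gandhi, Hajiaghayi,
Kortsarz, Purohit, and Sarpatwar~\cite{GandhiHKPS2018}, on the variant in which
the tree need not be spanning. They obtain a constant ratio for weights in
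$\{0,1\}$ and a logarithmic ratio in general. Such guarantees do not carry over
to \wleaves: a tree can be made spanning without lowering its number of leaves,
but its heavy leaves may get replaced by light ones.

We show that Jansen's exponents are optimal, even on general digraphs. Our main
result is a deterministic polynomial-time algorithm with ratio $O(\sqrt n)$ for
arbitrary weights, and with ratio $O(\sqrt W)$ and $O(\opt^{1/3})$ for weights
in $[1,W]$. The same algorithm does better on well-connected networks. For each
fixed $k\ge2$, its ratios on rooted $k$-connected digraphs are
\[
  O(n^{1/k}),\qquad O(W^{1/k}),\qquad\text{and}\qquad O(\opt^{1/(k+1)}),
\]
and none of these exponents can be lowered unless $\mathrm{P}=\mathrm{NP}$.

The algorithm rests on an exact decomposition. A set of heavy nodes can be made
leaves if and only if it satisfies two separate conditions. One is an instance
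of the unweighted problem, and the other is independence in a hypergraph with
few edges. The first costs a constant factor, and the second accounts for the
whole polynomial loss. Handling weights through instances with weights in
$\{0,1\}$ follows~\cite{GandhiHKPS2018}, and our way of bypassing light nodes
repeats the operation that~\cite{DaligaultT2009} applies to cut nodes.
Square-root ratios of a similar origin are known for weighted set
packing~\cite{Halldorsson2000} and for full-degree spanning
trees~\cite{BhatiaKPS2000}.

We then give a second algorithm, which is randomized, runs in nearly linear
time, and calls no approximation algorithm. It samples a set of nodes, charges
the arcs that leave them, and returns a minimum-cost arborescence. Its ratio is
at most $3\sqrt{2n}$, and it also meets the bounds $O(\sqrt W)$ and
$O(\opt^{1/3})$.

Section~\ref{sec:is} recalls a greedy algorithm for independent sets in
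hypergraphs. Section~\ref{sec:relation} proves the decomposition.
Section~\ref{sec:main} contains the main result and states the matching lower
bounds. Section~\ref{sec:sample} analyzes the randomized algorithm, and
Section~\ref{sec:remarks} lists what remains open.

\section{Independent sets in hypergraphs with few edges}
\label{sec:is}

A set of vertices of a hypergraph is \emph{independent} if it contains no edge.
Spencer's extension of Tur\'an's theorem~\cite{Spencer1972} says that a
hypergraph with few edges has a large independent set. We need a constructive
form of this classical fact, given by Algorithm~\ref{alg:prune}.

\begin{algorithm}
\begin{algorithmic}[1]
\Require hypergraph $H$
\Ensure an independent set in $H$
\While{$H$ has an edge}
  \State delete a vertex that lies in the most edges, together with those edges
\EndWhile
\State \Return the set of remaining vertices
\end{algorithmic}
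\caption{\Prune($H$)}
\label{alg:prune}
\end{algorithm}

\begin{lemma}\label{lem:prune}
  Let $H$ have $x\ge1$ vertices and at most $b$ edges, where $b\ge x$, and let
  every edge have at least $k\ge2$ vertices. Then $\Prune(H)$ returns an
  independent set of size $y\ge1$ with
  \[ x\ \le\ 2\,b^{1/k}\,y^{1-1/k}. \]
\end{lemma}
\begin{proof}
  A vertex is deleted only while an edge is left, so $y\ge1$. If $x\le2y$, the
  inequality follows from $b\ge y$. Suppose then that $x>2y$, and let $m_j$ be
  the number of edges at the moment when $j$ vertices are left. For $j>y$, some
  vertex lies in at least $km_j/j$ edges, so
  \[ m_{j-1}\ \le\ m_j\Big(1-\frac kj\Big)\ \le\ m_j\Big(\frac{j-1}{j}\Big)^k. \]
  Hence $m_{2y}\le b\,(2y/x)^k$. Each of the last $y$ deletions removes an
  edge, so $m_{2y}\ge y$. Combining the two bounds gives
  $x^k\le2^kb\,y^{k-1}$.
\end{proof}

\section{Relation between independent sets and Weighted Max Leaf}
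\label{sec:relation}

A set $Y$ of nodes other than $r$ is \emph{feasible} if $Y\subseteq L(T)$ for
some spanning arborescence $T$. A path \emph{avoids} $Y$ if none of its nodes,
except possibly the last, is in $Y$. Thus $Y$ is feasible if and only if every
node is reached from $r$ by a path that avoids $Y$. In that case a graph search
finds a suitable $T$. Subsets of feasible sets are feasible.

We call $v$ a \emph{candidate} if $\{v\}$ is feasible. Let $R$ be the set of
candidates, which is nonempty, and let $\wmax$ be the largest weight in $R$. We
assume $\wmax>0$, as otherwise $\opt=0$. Let $\lambda$ be the largest number of
leaves in a spanning arborescence of $D$. No arborescence in $D$, spanning or
not, has more than $\lambda$ leaves. Indeed, it can be extended one node at a
time, and each step creates one leaf and destroys at most one.

With each nonempty set $U\subseteq R$ we associate two objects. We write $U+r$
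for $U\cup\{r\}$.

The \emph{shortcut digraph} $D^U$ has node set $U+r$ and root $r$. For distinct
$u\in U+r$ and $v\in U$, it has the arc $uv$ if $D$ has a path from $u$ to $v$
with no inner node in $U+r$.

A \emph{pocket} is a strong component of $D-(U+r)$ that receives no arc from
the other strong components of $D-(U+r)$. For a pocket $K$, let $E_K$ be the
set of nodes outside $K$ that have an arc into $K$ in $D$. This is a nonempty
subset of $U+r$. The \emph{pocket hypergraph} $H^U$ has vertex set $U$ and an
edge $E_K$ for each pocket $K$ with $r\notin E_K$. For $X\subseteq U$, we
denote by $H^U[X]$ the hypergraph on $X$ formed by the edges contained in $X$.

\begin{proposition}\label{prop:decomposition}
  A set $Y\subseteq U$ is feasible in $D$ if and only if it is feasible in
  $D^U$ and independent in $H^U$.
\end{proposition}
\begin{proof}
  Suppose that $Y$ is feasible in $D$. Take a path that avoids $Y$ from $r$ to
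  a node of $U$. Its nodes in $U+r$ form a path of $D^U$ that avoids $Y$, so
  $Y$ is feasible in $D^U$. A path that avoids $Y$ from $r$ to a pocket $K$
  enters $K$ from a node of $E_K\setminus Y$, so $Y$ is independent.

  Conversely, suppose that both conditions hold. By expanding the arcs of $D^U$
  into paths of $D$, we reach every node of $U$ while avoiding $Y$. Any node
  $z\notin U+r$ can be reached within $D-(U+r)$ from some pocket $K$. The set
  $E_K$ has a node $u\notin Y$, either because $r\in E_K$ or by independence.
  Going from $r$ to $u$, then into $K$, and then to $z$, we reach $z$ while
  avoiding~$Y$.
\end{proof}

Once the first condition is met, few edges remain to be dealt with.

\begin{lemma}\label{lem:fewedges}
  If $X\subseteq U$ is feasible in $D^U$, then $H^U[X]$ has at most $\lambda$
  vertices and at most $\lambda$ edges.
\end{lemma}
\begin{proof}
  Delete from $D$ the arcs that leave $X$, and let $T$ be an arborescence of
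  the resulting digraph that contains all nodes still reachable from $r$. Since
  $X$ is feasible in $D^U$, we have $X\subseteq L(T)$, and so $|X|\le\lambda$.
  Every pocket $K$ with $E_K\subseteq X$ is disjoint from $T$. For each such
  pocket, add to $T$ one arc from $E_K$ into $K$. The result is an arborescence
  in $D$ with a leaf in each of these pockets, so there are at most $\lambda$
  of them.
\end{proof}

For $U=R$, the second condition follows from the first. We prove this in a
stronger form, to be used again in Section~\ref{sec:sample}.

\begin{lemma}\label{lem:candidates}
  For every spanning arborescence $T'$ of $D^R$, there is a spanning
  arborescence $T$ of $D$ with $d_T(v)\le d_{T'}(v)$ for all $v\in R$.
  Consequently, $D$ and $D^R$ have the same feasible sets.
\end{lemma}
\begin{proof}
  Replace each arc of $T'$ by a path of $D$ with no inner node in $R+r$, and
  let $G$ be the union of these paths. All nodes of $G$ are reachable from $r$
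  in $G$, and at most $d_{T'}(v)$ arcs of $G$ leave each $v\in R$. So the first
  statement follows once we show that $G$ is spanning.

  Say that $z$ \emph{dominates} $v\neq z$ if $z$ lies on every path of $D$ from
  $r$ to $v$. A node other than $r$ is a candidate exactly when it dominates no
  node. Given $z\notin R+r$, choose a node $v$ dominated by $z$ at maximum
  distance from $r$. A node dominated by $v$ would be farther from $r$ and
  would also be dominated by $z$. Hence $v\in R$, and the path from $r$ to $v$
  in $G$ contains $z$.

  It follows that the feasible sets of $D^R$ are feasible in $D$. The converse
  holds by Proposition~\ref{prop:decomposition}, because all feasible sets of
  $D$ are contained in $R$.
\end{proof}

\section{Back to Weighted Max Leaf}
\label{sec:main}

Let $\calA$ be an $\alpha$-approximation for \maxleaves\ on digraphs with a
prescribed root. By Daligault and Thomass\'e~\cite{DaligaultT2009}, there is a
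deterministic polynomial-time choice with $\alpha=92$.
Algorithm~\ref{alg:heavy} tries every weight threshold, and enforces the two
conditions of Proposition~\ref{prop:decomposition} one after the other.

\begin{algorithm}
\begin{algorithmic}[1]
\Require rooted digraph $D$ and node weights $w\ge0$
\Ensure spanning arborescence of $D$
\State let $R$ be the set of candidates of $D$
\For{each $t\in\{w_v: v\in R\}$}
  \State $U_t\gets\{v\in R: w_v\ge t\}$
  \State $X_t\gets L(\calA(D^{U_t}))$
  \State $Y_t\gets\Prune(H^{U_t}[X_t])$
\EndFor
\State let $Y$ be a heaviest set among the sets $Y_t$
\State \Return a spanning arborescence $T$ of $D$ with $Y\subseteq L(T)$
\end{algorithmic}
\caption{\Heavy($D$, $w$)}
\label{alg:heavy}
\end{algorithm}

Each $Y_t$ is feasible in $D$ by Proposition~\ref{prop:decomposition}, so the
last line can be carried out. The running time is polynomial.

A digraph is \emph{rooted $k$-connected} if, after the deletion of fewer than
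$k$ nodes other than $r$, all remaining nodes are reachable from $r$. In such a
digraph, every set $Y$ of fewer than $k$ nodes other than $r$ is feasible: to
reach a node $v$ while avoiding $Y$, delete $Y\setminus\{v\}$.

\begin{theorem}\label{thm:main}
  Let $D$ be any rooted digraph and $k=2$, or let $D$ be rooted $k$-connected
  with $k\ge3$. Then the approximation ratio of $\Heavy(D,w)$ is at most
  \begin{enumerate}[{\rm (i)}]
    \item $2\alpha k\,\lambda^{1/k}\le2\alpha k\,n^{1/k}$, for arbitrary
      nonnegative weights;
    \item $2\alpha^2k\,W^{1/k}$, if all weights are in $[1,W]$;
    \item $2\alpha^2k\,\opt^{1/(k+1)}$, if all weights are at least $1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Every subset of $R$ with fewer than $k$ nodes is feasible. For $k=2$, this is
  the definition of $R$. The edges of a pocket hypergraph are infeasible
  subsets of $R$ by Proposition~\ref{prop:decomposition}, so each of them has
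  at least $k$ vertices.

  Let $\alg$ be the weight of the leaves of the output, and let $L^*$ be the
  set of leaves of an optimal solution. For a real $t\in(0,\wmax]$, let $U_t$,
  $X_t$, and $Y_t$ refer to the iteration whose threshold is the smallest one
  that is at least $t$. We still have $U_t=\{v\in R:w_v\ge t\}$, and so
  $|Y_t|\le\alg/t$.

  The set $L^*\cap U_t$ is feasible in $D^{U_t}$ by
  Proposition~\ref{prop:decomposition}, so its size is at most $\alpha|X_t|$.
  By Lemma~\ref{lem:fewedges}, we may apply Lemma~\ref{lem:prune} to
  $H^{U_t}[X_t]$ with $b=\lambda$. Therefore
  \[
    |L^*\cap U_t|\ \le\ 2\alpha\,\lambda^{1/k}\,|Y_t|^{1-1/k}
    \ \le\ 2\alpha\,\lambda^{1/k}\Big(\frac{\alg}{t}\Big)^{1-1/k}.
  \]
  Integrating over $t$, we obtain
  \[
    \opt\ =\ \int_0^{\wmax}|L^*\cap U_t|\,dt
    \ \le\ 2\alpha k\,(\lambda\,\wmax)^{1/k}\,\alg^{1-1/k}.
  \]
  The set $Y_{\wmax}$ is nonempty, so $\alg\ge\wmax>0$. Thus the ratio
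  $\rho=\opt/\alg$ satisfies
  \begin{equation}\label{eq:ratio}
    \rho\ \le\ 2\alpha k\Big(\frac{\lambda\,\wmax}{\alg}\Big)^{1/k},
  \end{equation}
  and (i) follows from $\alg\ge\wmax$.

  Now suppose that all weights are at least $1$, and take the smallest
  threshold $t$, for which $U_t=R$. By Lemma~\ref{lem:candidates}, the set
  $X_t$ is feasible in $D$ and has at least $\lambda/\alpha$ nodes. It is then
  independent in $H^R$, so $Y_t=X_t$ and $\lambda\le\alpha\cdot\alg$. Together
  with~\eqref{eq:ratio}, this gives (ii). Together with (i), it gives
  $\rho\le c\cdot\alg^{1/k}$ for $c=2\alpha^2k$. Hence
  $\rho^{k+1}\le c^k\rho\cdot\alg=c^k\,\opt$, which implies~(iii).
\end{proof}

\begin{corollary}\label{cor:undirected}
  The ratios of Theorem~\ref{thm:main} are achievable for the undirected
  version, with $k=2$ on all connected graphs and with any $k\ge3$ on
  $k$-connected graphs.
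\end{corollary}
\begin{proof}
  We may assume $n\ge3$. Replace each edge by two opposite arcs, run \Heavy\
  with every choice of root, and keep the best tree. A $k$-connected graph
  gives rooted $k$-connected digraphs. The leaves of an arborescence are leaves
  of its underlying tree, and an optimal tree keeps all its leaves when it is
  rooted at an internal vertex.
\end{proof}

All three exponents are best possible. For $k=2$, the bounds in terms of $n$
and $\opt$ are those of Jansen~\cite{Jansen2012}; see~\cite{FernandesL2022} for
dags. The reduction from independent sets extends to every $k$, and we give the
extension in Appendix~\ref{app:hardness}.

\begin{theorem}\label{thm:hardness}
  Fix $k\ge2$ and $\eps>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
  algorithm for \wleaves\ has ratio $O(n^{1/k-\eps})$, $O(W^{1/k-\eps})$, or
  $O(\opt^{1/(k+1)-\eps})$. This holds for weights in $\{1,W\}$, with $W$ part
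  of the input, both on rooted $k$-connected dags and on $k$-connected
  undirected graphs.
\end{theorem}

\section{Speeding up with minimum-cost arborescences}
\label{sec:sample}

Algorithm \Heavy\ builds up to $n$ shortcut digraphs, which may be dense, and
it inherits the constant $\alpha$. In this section we obtain the three
exponents for $k=2$ by a different route.

For a set $S\subseteq R$ and a spanning arborescence $T$, let
\[ \val_S(T)\ =\ \sum_{v\in S}w_v\,\big(1-d_T(v)\big). \]
Only leaves contribute positive terms, so $\val_S(T)\le w(L(T))$. Moreover,
$\val_S$ can be maximized exactly. If each arc $uv$ costs $w_u$ when $u\in S$
and nothing otherwise, then $\val_S(T)$ is $w(S)$ minus the cost of $T$. The
weakness of $\val_S$ is that it penalizes the nodes of $S$ with two or more
children. We will show that, when $S$ is a random sample of density $p$, an
optimal solution can be rearranged so that the gain is linear in $p$ and the
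penalty is quadratic in $p$. This justifies Algorithm~\ref{alg:sample}.

\begin{algorithm}
\begin{algorithmic}[1]
\Require rooted digraph $D$ and node weights $w\ge0$
\Ensure spanning arborescence of $D$
\State let $R$ be the set of candidates of $D$
\State compute a spanning arborescence in which a heaviest candidate is a leaf
  \label{line:single}
\For{each $c\in\{w,\mathbf 1\}$ and each $p\in\{\frac12,\frac14,\frac18,\dots\}$
  with $p>\frac1{12n}$}
  \State let $S$ contain each node of $R$ independently with probability $p$
  \State give each arc $uv$ the cost $c_u$ if $u\in S$, and the cost $0$ otherwise
  \State compute a spanning arborescence of minimum cost
\EndFor
\State \Return a computed arborescence $T$ that maximizes $w(L(T))$
\end{algorithmic}
\caption{\Sample($D$, $w$)}
\label{alg:sample}
\end{algorithm}

The analysis, but not the algorithm, uses two structural facts. Call a rooted
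digraph \emph{reduced} if it is rooted $2$-connected, $r$ has in-degree zero
and out-degree at least two, and the out-neighbors of $r$ have no in-neighbor
other than $r$. A node other than $r$ is \emph{ordinary} if it has exactly two
in-neighbors and both are also its out-neighbors. It is \emph{special}
otherwise. The first fact below adapts the directed $s$-$t$ numberings of
Cheriyan and Reif~\cite{CheriyanR1994}.

\begin{theorem}[Daligault and Thomass\'e~\cite{DaligaultT2009}]\label{thm:DT}
  In every reduced digraph,
  \begin{enumerate}[{\rm (i)}]
    \item the nodes other than $r$ have a linear order in which each node that
      is not an out-neighbor of $r$ has an earlier in-neighbor and a later
      in-neighbor;
    \item there are at most $30\lambda$ special nodes.
  \end{enumerate}
\end{theorem}

We write $x^+=\max\{x,0\}$, and recall that every arborescence $T$ satisfies
\begin{equation}\label{eq:leaves}
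  \sum_v\big(d_T(v)-1\big)^+\ =\ |L(T)|-1.
\end{equation}
Let $\mu=\min\{2n,\,244\lambda\}$.

\begin{lemma}\label{lem:sample}
  Let $S$ contain each candidate independently with probability $p\le1/2$. Then
  \[ \E\big[\max_T\val_S(T)\big]\ \ge\ p\cdot\opt-2p^2\mu\,\wmax . \]
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:candidates}, passing from $D$ to $D^R$ preserves the
  feasible sets and does not increase $\max_T\val_S(T)$. The same is true if we
  then delete every arc $xy$ such that $x\ne r$ and $y$ is an out-neighbor of
  $r$, because a path from $r$ can jump directly to the last out-neighbor of
  $r$ that it visits. If $|R|=1$, what is left is a single arc, and the lemma
  is clear. Otherwise the resulting digraph is reduced, since all its nodes
  except $r$ are candidates. So we may assume that $D$ is reduced and has node
  set $R+r$.

  Fix the order from Theorem~\ref{thm:DT}(i). Define spanning arborescences $F$
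  and $B$ as follows. In both, the out-neighbors of $r$ have parent $r$. Every
  other node of $R$ has an earlier in-neighbor as its parent in $F$, and a
  later in-neighbor as its parent in $B$. For $u\in R$, let $T^u$ use the
  parents of $F$ for $u$ and the nodes before it, and the parents of $B$ for
  the nodes after $u$. Following parents in $T^u$, we move away from $u$ in the
  order until we reach $r$. Hence $T^u$ is a spanning arborescence of $F\cup B$
  in which $u$ is a leaf.

  Let $T^*$ be an optimal solution, let $L^*=L(T^*)$, and let
  $G=F\cup B\cup T^*$. Let $P$ consist of the nodes of $R$ that are in $L^*$,
  are special, or have an arc of $G$ to a special node. For $Z\subseteq R$,
  let $\delta(Z)=\sum_{v\in Z}\big(d_F(v)+d_B(v)\big)$.

  \begin{claim}\label{clm:P}
    We have $\delta(P)\le\mu$, and each node of $R\setminus P$ has at most one
    child in every spanning arborescence of $G$.
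  \end{claim}
  \begin{proof}
    Clearly $\delta(P)\le2n$. In-degrees in $G$ are at most three, so
    Theorem~\ref{thm:DT}(ii) gives
    $|P|\le\lambda+30\lambda+90\lambda=121\lambda$. By~\eqref{eq:leaves}
    applied to $F$ and to $B$, we get $\delta(P)\le2(|P|+\lambda)\le244\lambda$.

    Let $z$ be a child of $v\in R\setminus P$ in a spanning arborescence of
    $G$. Both $v$ and $z$ are ordinary. As $v$ is an in-neighbor of $z$, it is
    also an out-neighbor of $z$. So $z$ is one of the two in-neighbors of $v$,
    and it is not the one that serves as the parent of $v$. This determines $z$.
  \end{proof}

  For $Z\subseteq P$, let $\varphi(Z)$ be the minimum of
  $\sum_{v\in Z}(d_T(v)-1)^+$ over all spanning arborescences $T$ of $G$ with
  $Z\cap L^*\subseteq L(T)$. One such arborescence is $T^*$, and
  $\varphi(Z)=0$ whenever $Z\subseteq L^*$. The heart of the proof is that the
  marginal increases of $\varphi$ have a small sum.

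  \begin{claim}\label{clm:marginals}
    For every $Z\subseteq P$,
    \[
      \sum_{u\in P\setminus(Z\cup L^*)}
      \big(\varphi(Z\cup\{u\})-\varphi(Z)\big)\ \le\ \delta(Z).
    \]
  \end{claim}
  \begin{proof}
    Let $T$ attain $\varphi(Z)$. Let $M$ be the set of heads of the arcs of
    $F\cup B$ whose tails are in $Z$, so that $|M|\le\delta(Z)$. Let $Q$ be the
    smallest subtree of $T$ that contains $r$ and $M$, and put $d_Q(v)=0$ for
    the nodes $v$ outside $Q$. Either $Q$ is just $r$ or its leaves are in $M$.
    By~\eqref{eq:leaves},
    \begin{equation}\label{eq:steiner}
      \sum_u\big(d_Q(u)-1\big)^+\ \le\ \delta(Z).
    \end{equation}

    Fix $u\in P\setminus(Z\cup L^*)$. Extend $Q$ to a subgraph $T'$ of $G$ by
    giving each node outside $Q$ its parent in $T^u$. From such a node, the
    parents follow $T^u$ until they meet $Q$, and then follow $Q$ to $r$. So
    $T'$ is a spanning arborescence. No new arc has tail $u$, because $u$ is a
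    leaf of $T^u$. No new arc has its tail in $Z$, because it belongs to
    $F\cup B$ and its head is not in $M$. Thus $d_{T'}(v)=d_Q(v)\le d_T(v)$ for
    all $v\in Z\cup\{u\}$. In particular, $Z\cap L^*\subseteq L(T')$, and
    \[ \varphi(Z\cup\{u\})\ \le\ \varphi(Z)+\big(d_Q(u)-1\big)^+. \]
    The tree $Q$ does not depend on $u$, so the claim follows
    from~\eqref{eq:steiner}.
  \end{proof}

  For $0\le t\le p$, let $Z_t$ contain each node of $L^*$ with probability $p$
  and each node of $P\setminus L^*$ with probability $t$, all independently.
  The function $h(t)=\E[\varphi(Z_t)]$ is a polynomial, and $h(0)=0$. The
  expectation is linear in each of the individual probabilities, so
  \begin{align*}
    h'(t)
    &\ =\ \sum_{u\in P\setminus L^*}
      \E\big[\varphi(Z_t\cup\{u\})-\varphi(Z_t\setminus\{u\})\big]\\
    &\ =\ \frac1{1-t}\,\E\Big[\sum_{u\in P\setminus(Z_t\cup L^*)}
      \big(\varphi(Z_t\cup\{u\})-\varphi(Z_t)\big)\Big]
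    \ \le\ \frac{\E[\delta(Z_t)]}{1-t}\ \le\ 2p\mu .
  \end{align*}
  The second equality holds because the difference in the first line is
  independent of the event $u\notin Z_t$. The inequalities use
  Claims~\ref{clm:marginals} and~\ref{clm:P}, and $t\le p\le1/2$. Therefore
  $h(p)\le2p^2\mu$.

  Finally, let $T$ attain $\varphi(S\cap P)$. The nodes of $S\cap L^*$ are
  leaves of $T$, and those of $S\setminus P$ have at most one child by
  Claim~\ref{clm:P}. Hence
  \[ \val_S(T)\ \ge\ w(S\cap L^*)-\wmax\,\varphi(S\cap P). \]
  Since $S\cap P$ is distributed as $Z_p$, taking expectations completes the
  proof.
\end{proof}

For a randomized algorithm, the ratio compares $\opt$ with the expected weight
of the leaves of the output.

\begin{theorem}\label{thm:sample}
  On every rooted digraph, $\Sample(D,w)$ performs $O((m+n\log n)\log n)$
  operations and has ratio at most $3\sqrt\mu\le3\sqrt{2n}$. Its ratio is
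  $O(\sqrt W)$ if all weights are in $[1,W]$, and $O(\opt^{1/3})$ if all
  weights are at least $1$.
\end{theorem}
\begin{proof}
  The candidates are the leaves of the dominator tree of $D$. This
  tree~\cite{LengauerT1979} and a minimum-cost spanning
  arborescence~\cite{GabowGST1986} can both be computed with $O(m+n\log n)$
  operations, and the loop has $O(\log n)$ iterations.

  Let $\alg$ be the expected weight of the leaves of the output, and let
  $p_0=\opt/(4\mu\,\wmax)$. From $\wmax\le\opt\le\lambda\,\wmax$ and
  $\lambda\le\mu\le2n$, we get $1/(8n)\le p_0\le1/4$. So the loop tries a value
  $p$ with $2p_0/3<p\le4p_0/3$. For this $p$ and $c=w$, Lemma~\ref{lem:sample}
  gives
  \begin{equation}\label{eq:square}
    \alg\ \ge\ p\cdot\opt-2p^2\mu\,\wmax
    \ =\ 2\mu\,\wmax\big(p_0^2-(p-p_0)^2\big)
    \ \ge\ \frac{\opt^2}{9\mu\,\wmax}.
  \end{equation}
  Thus the ratio $\rho=\opt/\alg$ satisfies $\rho^2\le9\mu\,\wmax/\alg$.
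  Line~\ref{line:single} ensures that $\alg\ge\wmax$, and so $\rho^2\le9\mu$.

  Apply the calculation in~\eqref{eq:square} to unit weights. It shows that one
  of the iterations with $c=\mathbf 1$ produces at least
  $\lambda^2/(9\mu)=\Omega(\mu)$ leaves in expectation. If all weights are at
  least $1$, this means that $\mu=O(\alg)$. Then $\rho^2=O(\wmax)$, which gives
  the bound $O(\sqrt W)$. Also
  $\rho^3\le9\mu\rho=O(\rho\cdot\alg)=O(\opt)$.
\end{proof}

\section{Final remarks}
\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:hardness} determine the exponents in the
approximability of \wleaves, and show that they are the same for dags,
undirected graphs, and general digraphs. They leave room for subpolynomial
improvements.

Our results do not improve any of the known constants for unit weights. With
$W=1$, Theorem~\ref{thm:sample} says that a minimum-cost arborescence for a
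random sample is a constant-factor approximation for \maxleaves, but the
constant we prove is far above $92$. Whether general digraphs admit the
ratio~$2$ is a question that we could not settle.

The proof of Lemma~\ref{lem:sample} uses the full independence of the sample.
It would be interesting to derandomize \Sample\ without losing its speed, and
to know whether it achieves the exponent $1/k$ on rooted $k$-connected
digraphs.

\appendix

\section{Proof of Theorem~\ref{thm:hardness}}
\label{app:hardness}

Zuckerman~\cite{Zuckerman2007} proved that, for every $\gamma>0$, it is NP-hard
to approximate the maximum independent set in $N$-vertex graphs within
$N^{1-\gamma}$. We reduce from this problem.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
  Let $G$ be a graph with $N\ge k$ vertices and independence number $a$. Build
  a dag with a root $r$ and an arc from $r$ to each vertex of $G$. For each set
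  $e$ of $k$ vertices that is not independent in $G$, add a node $z_e$ and an
  arc to it from each vertex in $e$. This dag is rooted $k$-connected. The
  vertices of $G$ get weight $W=N^k$, and all other nodes get weight $1$.

  For the undirected version, ignore the directions and replace $r$ by a clique
  of $k$ vertices of weight $1$, each adjacent to all vertices of $G$. After
  the deletion of fewer than $k$ vertices, some vertex of the clique survives,
  and so does some neighbor of each $z_e$. Hence this graph is $k$-connected.
  In both versions there are at most $2W$ nodes of weight $1$, so
  \begin{equation}\label{eq:sizes}
    n\le3N^k,\qquad W=N^k,\qquad \opt\le(N+2)W\le2N^{k+1}.
  \end{equation}

  Let $I$ be independent in $G$. Attach each $z_e$ to a vertex of
  $e\setminus I$, and attach all other nodes to $r$, or to one fixed vertex of
  the clique. The vertices of $I$ are then leaves, so $\opt\ge aW$.

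  Now take a solution of value at least $\opt/\rho$, and let $J$ be the set of
  its leaves that are vertices of $G$. Its value is at most $(|J|+2)W$. No set
  $e$ with a node $z_e$ is contained in $J$, because the tree path to $z_e$
  from $r$, or from the clique, has an inner vertex in $e$. Hence $J$ is
  independent if $|J|\ge k$. Let $I=J$ in that case, and let $I$ be a single
  vertex otherwise. Either way $|J|+2\le(k+1)|I|$, and so
  \[ a\ \le\ \frac{\opt}{W}\ \le\ \rho\,(|J|+2)\ \le\ (k+1)\,\rho\,|I|. \]
  By~\eqref{eq:sizes}, each of the three ratios in the statement is
  $O(N^{1-k\eps})$. We would thus approximate the maximum independent set
  within $O(N^{1-k\eps})$, which implies $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\end{document}
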